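# Pair energy and breakdown of Hund's rule in the Hubbard model on the C₆₀ cluster

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground states of the C₆₀ Hubbard model with one and two added electrons when the hopping $t$ on the pentagons is small compared with the hopping $t'$ on the double bonds. The repulsion $U$ is arbitrary and the whole Fermi sea is kept. The leading term of the pair energy is obtained in closed form and is positive, except at one value of $U$ where it vanishes. The doubly charged molecule nevertheless changes from a spin triplet to a singlet at $U\approx5.05\,t'$. For uniform hopping we prove that the pair energy is positive at weak and at strong coupling.

---

Superconductivity in the alkali-doped fullerenes [1] is generally traced to processes inside a single C₆₀ molecule. Most theories invoke intramolecular vibrations [2]. Chakravarty, Gelfand and Kivelson [3] proposed instead that the electron repulsion alone can bind two added charges. In their second-order calculation for the Hubbard model, a singlet drops below the triplet favored by Hund's rule and the pair energy becomes negative. Such binding does occur in smaller clusters [4].

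For C₆₀ itself, the evidence at intermediate coupling is numerical. González and Alvarez [5] diagonalized the model with a reduced Fermi sea and found an unbound triplet up to $U/t\approx5.6$. They asked which factors could change the order of the levels. Quantum Monte Carlo on the full cluster gives the same ground state up to $U=4.5t$, beyond which the sign problem becomes unmanageable [6]. Density-matrix renormalization finds a singlet in the $t$–$J$ model [7]. It also suggested one in the Hubbard model at $U=2t$ [8], but a recent Monte Carlo calculation rules this out [9]. On the rigorous side, the pair energy is known to be non-negative at $U=\infty$ [10].

In this paper we decide both the sign of the pair energy and the spin of the ground state, with controlled errors, when the bond alternation is strong. There is no expansion in $U$ or $1/U$ and no truncation of the space of states. To our knowledge, this is the first proof that the repulsive Hubbard model on C₆₀ violates Hund's rule for an open set of parameters. It also shows that the violation can occur without pair binding.

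The method is to solve each double bond exactly and expand in the coupling between them. Expansions about decoupled Hubbard clusters have been used on other lattices [12]. In C₆₀ the added electrons enter a flat band of the type studied by Mielke [13]. The level order is therefore decided at second order, where the icosahedral symmetry reduces the problem to very small matrices.

We use the hamiltonian of Refs. [3,6],

$$H=-\sum_{x,y,\sigma}t_{xy}\,a^+_{x\sigma}a_{y\sigma}+U\sum_x n_{x\uparrow}n_{x\downarrow},\tag{1}$$

with $t_{xy}=t>0$ on the 60 pentagon bonds and $t_{xy}=t'$ on the 30 double bonds. We set $t'=1$, so that Ref. [5] corresponds to $t=1$. Let $E^{(n)}$ be the ground state energy with $60+n$ electrons, and let $E_{pair}=E^{(0)}+E^{(2)}-2E^{(1)}$.

To state the result, put $c=\sqrt{U^2+16}$ and

$$\gamma=\frac{(c+4)(8-c)}{8c(c-2)},\qquad \beta=\frac{c}{16}+\frac38+\frac2c-\frac{9}{4(c-2)},$$

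$$V=\frac{3c}{32}+\frac38+\frac{15}{8c}+\frac{6}{c^3}-\frac{9}{8(c+2)}-\frac{9}{4(c-2)}.\tag{2}$$

Define also

$$\lambda_\pm=\frac{36\pm2\sqrt{71}}{11},\qquad p_\pm=\frac{5\pm\sqrt5}{6},\qquad \omega_\pm=\frac{3V+(\frac32\pm\sqrt5)\beta}{20},$$

$$M_\pm=\begin{pmatrix}(3\pm\sqrt5)\gamma+\omega_\pm&p_\pm\omega_\pm\\ p_\pm\omega_\pm&4\gamma+p_\pm^2\omega_\pm\end{pmatrix},\tag{3}$$

and let $m_-$ be the smaller eigenvalue of $M_-$. We shall prove that, uniformly on compact subsets of $U>0$,

$$E_{pair}=t^2F(U)+O(t^3),\qquad 
F=\begin{cases}m_--(3-\sqrt5)\gamma,&0<U\le U_c,\\ (\lambda_--3+\sqrt5)\,\gamma,&U_c\le U\le4\sqrt3,\\ (3+\sqrt5-\lambda_+)\,|\gamma|,&U\ge4\sqrt3.\end{cases}\tag{4}$$

Here $U_c\approx5.05$ is fixed by Eq. (15) below. The function $F$ is strictly positive for $U\ne4\sqrt3$. Hence, **for every $U>0$ other than $4\sqrt3$ and all sufficiently small $t$, the two added electrons do not bind.** For small $t$ the ground states are:

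| Range | C₆₀⁻ | C₆₀²⁻ |
|---|---|---|
| $0<U<U_c$ | $^2T_{1u}$ | $^3T_{1g}$ |
| $U_c<U<4\sqrt3$ | $^2T_{1u}$ | $^1A_g$ |
| $U>4\sqrt3$ | $^2T_{2u}$ | $^1A_g$ |

We begin with an isolated double bond, or dimer, with atoms $x,\bar x$. Its bonding and antibonding orbitals are $b=(a_x+a_{\bar x})/\sqrt2$ and $d=d_x=(a_x-a_{\bar x})/\sqrt2$. Write

$$J=\frac{c-U}{2},\quad K=\frac{c+U}{2},\quad Z=\frac{c+4}{2c},\quad W=1-Z,$$

so that $JK=4$ and $0<J<2$. The energies are $\mp1$ with one electron, $U\mp1$ with three, and $2U$ with four. With two electrons they are $-J$, $0$ (a triplet), $U$ and $K$. The lowest states with two and three electrons are

$$|g\rangle=\big(\sqrt Z\,b^+_\uparrow b^+_\downarrow-\sqrt W\,d^+_\uparrow d^+_\downarrow\big)|0\rangle,\qquad |e_\sigma\rangle=d^+_\sigma b^+_\uparrow b^+_\downarrow|0\rangle .$$

Terms linear in the particle number cancel in $E_{pair}$. We may thus assign to a dimer state with $k$ electrons and energy $E$ the excitation energy $\epsilon=E+J-(U-1+J)(k-2)$. This vanishes for $g$ and $e_\sigma$ and is strictly positive for every other state. At $t=0$, the ground states with $60+n$ electrons therefore have $n$ dimers in a state $e_\sigma$ and the rest in $g$. We call the charged dimers carriers. They are spin-½ fermions which cannot share a dimer. Table I lists all ways of adding an electron to, or removing one from, $g$ and $e_\uparrow$.

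We use degenerate perturbation theory for finite matrices in the following form [14]. Let $H_0\ge0$ and let $P$ project on its kernel. The eigenvalues of $H_0+tT$ which tend to zero agree up to $O(t^3)$ with those of $tH_1+t^2H_2$, where

$$H_1=PTP,\qquad H_2=-PT(1-P)H_0^{-1}(1-P)TP .$$

Apply the same reduction to $H_1+tH_2$. The lowest levels are then $t\min H_1+t^2\varepsilon+O(t^3)$, where $\varepsilon$ runs over the eigenvalues of the quadratic form $H_2$ on the ground space of $H_1$. Both reductions respect the symmetries and are analytic in $t$ and $U$. The relevant gaps stay open for $U>0$, which gives the uniformity in (4).

To compute $H_1$, regard the twelve pentagons as the vertices $u,v,\dots$ of an icosahedron. Its edges are the dimers and its triangles are the hexagons of C₆₀. Denote by $uv$ the atom of pentagon $u$ that is bonded to pentagon $v$. Since $d_{\bar x}=-d_x$, a carrier wave function satisfies $f(uv)=-f(vu)$. We take wave functions real and count each dimer once in their norms. Every pentagon bond gives a hopping amplitude $-Z/2$, and grouping the bonds by hexagons yields

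$$\langle f,H_1f\rangle=-Z\|f\|^2+\frac Z2\sum_{\text{triangles}}\big[f(uv)+f(vw)+f(wu)\big]^2 .\tag{5}$$

The minimizers have no circulation around any triangle, so they are the gradients $f(uv)=\phi_u-\phi_v$. They form a flat band $\mathcal F$ of dimension 11. If $\mathcal A$ is the adjacency matrix of the icosahedron, then $\|f\|^2=\langle\phi,(5-\mathcal A)\phi\rangle$. The band decomposes as $T_{1u}+H_g+T_{2u}$, on which $\mathcal A$ equals $\sqrt5$, $-1$ and $-\sqrt5$.

For two carriers, the quadratic form of $H_1$ is the sum of two copies of (5), restricted to orbital wave functions with $\psi(x,x)=0$. Its minimum is $-2Z$. This is attained exactly by those $\psi\in\mathcal F\otimes\mathcal F$ which obey the restriction, with $\psi$ symmetric for singlets and antisymmetric for triplets. Thus $E_{pair}$ has no term of order $t$.

Next we compute $H_2$. The second hop must return every excited dimer to $g$ or $e_\sigma$, and no dimer can end with its charge changed by two. This leaves two kinds of process.

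In the first kind, an electron crosses a bond and an electron crosses it back. Each channel contributes $-\frac14$ times the product of two weights from Table I, divided by the sum of the two excitation energies. The channel with zero denominator is excluded. For a bond joining no carriers, one carrier, or two carriers of parallel spin, we find

$$\varepsilon_{gg}=-\frac{Z^2}{c-2}-\frac{2ZW}{c}-\frac{W^2}{c+2},\qquad \varepsilon_{ee}=-\frac14,$$

$$\varepsilon_{eg}=-\frac14\left[\frac{ZW}{2}+\frac{ZW}{c}+\frac{W^2}{c+2}+\frac32\Big(\frac ZJ+\frac ZK+\frac W{J+2}+\frac W{K+2}\Big)\right].\tag{6}$$

The last parenthesis equals $Zc/4+W/2$. Each dimer has four neighbors, so these energies give a term linear in $n$ and an interaction between adjacent carriers. For parallel spins the interaction is $\varepsilon_{ee}-2\varepsilon_{eg}+\varepsilon_{gg}$, whose partial fraction expansion is the $V$ of Eq. (2). Its singlet value will not be needed.

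In the second kind, a carrier moves between two neighbors of a dimer $B$, and only $B$ is excited in between. The two outer dimers supply a factor $Z/2$. Dimer $B$ supplies $(G_b\pm G_d)/2$, with the upper sign if both bonds end on the same atom of $B$. For each orbital, $G$ is the sum of weight$/\epsilon$ over the removal channels minus the same sum over the addition channels. The spin is that of the moving carrier, and channels with $\epsilon=0$ are omitted. The relative sign comes from the order of the fermion operators. For a carrier of spin up, Table I gives

$$B=g:\quad G_b=\frac Z{c-2}-\frac W2=\frac\gamma Z,\qquad G_d=\frac Wc,$$

$$B=e_\uparrow:\quad G_b=\frac1{2J}+\frac1{2K}=\frac c8=\frac{\gamma+\beta}{Z},\qquad G_d=\frac Wc .\tag{7}$$

Let $B$ be the edge shared by the triangles $uvw$ and $uvw'$. The atoms bonded to it are $y_1=uw$, $y_2=uw'$, $y_3=vw$ and $y_4=vw'$. With $f_i=f(y_i)$, a single carrier has the hopping energy

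$$\frac Z4\sum_B\Big\{G_b\Big[\Big(\sum_if_i\Big)^2-\sum_if_i^2\Big]+G_d\Big[(f_1+f_2-f_3-f_4)^2-\sum_if_i^2\Big]\Big\}.$$

In the flat band $f_1-f_3=f_2-f_4=f(uv)$. Up to a multiple of $\|f\|^2$, the expression therefore reduces to

$$\gamma\sum_B(\phi_u+\phi_v-\phi_w-\phi_{w'})^2=\gamma\,\langle\phi,(10-3\mathcal A+\mathcal AI)\phi\rangle .$$

Here $I$ is the inversion, so that $\mathcal AI$ joins vertices at distance two. Dividing by $\langle\phi,(5-\mathcal A)\phi\rangle$ gives the one-carrier energies $\gamma q$, with

$$q(T_{1u})=\frac{3-\sqrt5}2,\qquad q(H_g)=2,\qquad q(T_{2u})=\frac{3+\sqrt5}2 .\tag{8}$$

Since $\gamma$ changes from positive to negative at $c=8$, that is at $U=4\sqrt3$, this proves the statements about C₆₀⁻. For two carriers, apart from terms linear in $n$, $H_2$ is $\gamma Q$ plus an interaction, where $Q=q\otimes1+1\otimes q$. In both kinds of process the interaction acts only when the carriers are on adjacent dimers.

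Consider first the singlets. On the three cyclically oriented edges of a triangle, $\psi$ is a symmetric $3\times3$ matrix with zero row sums and zero diagonal. Such a matrix vanishes. The carriers are therefore never adjacent, and the interaction drops out. What remains is to find the extreme values of $Q$ under the constraint $\psi(x,x)=0$.

The symmetric squares of $T_{1u}$ and $T_{2u}$ are both $A_g+H_g$. In every other symmetry sector, (8) gives

$$\lambda_-<\frac{7-\sqrt5}{2}\le Q\le\frac{7+\sqrt5}{2}<\lambda_+ ,\tag{9}$$

since $\lambda_-=1.7407\ldots$ and $\lambda_+=4.8047\ldots$.

The $A_g$ sector has one normalized state $\sum_jf_j\otimes f_j/\sqrt{\nu}$ for each multiplet, where $\nu=3,5,3$ is its dimension. All dimers are equivalent, so this state takes the value $\sqrt\nu/30$ on the diagonal. There is thus one linear constraint. The constrained eigenvalues solve

$$\frac3{3-\sqrt5-\lambda}+\frac5{4-\lambda}+\frac3{3+\sqrt5-\lambda}=0,\tag{10}$$

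or $11\lambda^2-72\lambda+92=0$. They are $\lambda_\pm$.

For the $H_g$ sector, write

$$\psi(uv,u'v')=\Phi_{uu'}-\Phi_{uv'}-\Phi_{vu'}+\Phi_{vv'} .$$

The squared norm is proportional to ${\rm Tr}\,\Phi^T(5-\mathcal A)\Phi(5-\mathcal A)$. Adding $k_u+k_v$ to $\Phi_{uv}$ does not change $\psi$, so we can set $\Phi_{uu}=0$. The constraint then says that $\Phi$ vanishes on adjacent pairs.

An inversion-even $\Phi$ of this kind is described by a symmetric $6\times6$ matrix $X$. The entry $X_{ij}$ is the value of $\Phi$ on a pair of distinct, nonadjacent vertices lying on the fivefold axes $i$ and $j$. The diagonal entries carry $A_g+H_g$ and the others carry $A_g+G_g+2H_g$.

Choose a vertex on each axis, and let $S$ be the matrix of $\mathcal A$ on odd functions. Then $S_{ii}=0$, $S_{ij}=\pm1$ and $S^2=5$. Take $D={\rm diag}(\eta_i)$ with $\sum\eta_i=0$ and $\sum\eta_i^2=1$. The three copies of $H_g$ are parametrized by

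$$X_{ii}=(\xi_1-3\xi_3)\eta_i,\qquad X_{ij}=\frac{\xi_2}2(\eta_i+\eta_j)+\frac{\xi_3}2S_{ij}(SDS)_{ij}\quad(i\neq j).$$

On even functions $\Phi$ acts as $X$. The matrix $S_{ij}(SDS)_{ij}$ has zero diagonal, zero row sums and squared norm 24. After the constants are projected out, $X$ therefore has squared norm $\frac23(\xi_1-\xi_2-3\xi_3)^2+6\xi_3^2$.

Because $(SDS)_{ii}=-\eta_i$, on odd functions $-\Phi$ acts as

$$(\xi_1-3\xi_3)D+\frac{\xi_2}2(SD+DS)+\frac{\xi_3}2(SDS+D).$$

Since ${\rm Tr}\,SDSD=-1$, the blocks of $D$ within the two eigenspaces of $S$ have squared norm $1/5$ each. The mixed blocks together have squared norm $3/5$. Inserting the eigenvalues of $5-\mathcal A$ and $q$, we obtain the quadratic form of $Q-\lambda$:

$$\sum_\pm(6\mp2\sqrt5)(3\mp\sqrt5-\lambda)(\xi_1\pm\sqrt5\,\xi_2)^2+12(3-\lambda)(\xi_1-5\xi_3)^2$$

$$+\;24(4-\lambda)\big[(\xi_1-\xi_2-3\xi_3)^2+9\xi_3^2\big].\tag{11}$$

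Its matrices at $\lambda=7/4$ and $\lambda=24/5$ are

$$\begin{pmatrix}104&-139&-237\\-139&229&162\\-237&162&1347\end{pmatrix},\qquad-\frac45\begin{pmatrix}53&6&-207\\6&34&72\\-207&72&1107\end{pmatrix}.$$

The leading minors of the two integer matrices are $104,\ 4495,\ 1136220$ and $53,\ 1766,\ 44496$, all positive. The $H_g$ eigenvalues thus lie in $(7/4,24/5)\subset(\lambda_-,\lambda_+)$. We conclude that the lowest singlet is $^1A_g$, with energy $\gamma\lambda_-$ for $\gamma>0$ and $\gamma\lambda_+$ for $\gamma<0$.

We turn to the triplets, taking both spins up and normalizing $\psi$ over unordered pairs of dimers. For the dimer $B$ above, put $\psi_i=\psi(y_i,uv)$. By (6) and (7), the interaction energy is

$$\sum_B\Big[\Big(\frac V2-\frac\beta4\Big)\sum_i\psi_i^2+\frac\beta4\Big(\sum_i\psi_i\Big)^2\Big].\tag{12}$$

Both $\beta$ and $V$ vanish at $c=4$. Their derivatives with respect to $c$ satisfy

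$$\beta'=\frac1{16}-\frac2{c^2}+\frac9{4(c-2)^2}>0,\qquad c^4(V-\beta)'=\frac{c^4}{32}+\frac{c^2}8+\frac{9c^4}{8(c+2)^2}-18 .$$

The last expression vanishes at $c=4$ and increases with $c$. Hence $V>\beta>0$ for all $U>0$. It follows that (12) is non-negative and that $\omega_\pm$ are positive and increasing in $U$.

The inversion-even triplets come from

$$\Lambda^2T_{1u}=T_{1g},\quad \Lambda^2T_{2u}=T_{2g},\quad \Lambda^2H_g=T_{1g}+T_{2g}+G_g,\quad T_{1u}\otimes T_{2u}=G_g+H_g .$$

The lower bound in (9) holds for all triplets outside the $T_{1g}$ sector, and the upper bound for all outside $T_{2g}$. Since (12) is non-negative, only $T_{1g}$ can compete with the singlet when $\gamma>0$, and only $T_{2g}$ when $\gamma<0$.

Let $\mathbf r_u$ be the unit vectors to the vertices, and let $\mathbf n$ be a unit vector. The $T_{1g}$ state in $\Lambda^2T_{1u}$ has $\Phi_{uv}\propto\mathbf n\cdot(\mathbf r_u\times\mathbf r_v)$. Its normalized wave function is $\mathbf n\cdot(\mathbf f(x)\times\mathbf f(y))$, where $\mathbf f(uv)$ points along $\mathbf r_u-\mathbf r_v$ and has length $1/\sqrt{10}$.

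Then $\psi_1=\psi_3$ and $\psi_2=\psi_4$ are the components along $\mathbf n$ of two vectors of length $\sqrt3/20$. One follows the outward normal of a triangle and the other the inward normal of its neighbor. Adjacent outward normals have scalar product $\sqrt5/3$. The sums in (12) do not depend on $\mathbf n$, and averaging over it gives

$$\sum_B\sum_i\psi_i^2=\frac3{10},\qquad\sum_B\Big(\sum_i\psi_i\Big)^2=\frac{3-\sqrt5}5 .\tag{13}$$

So (12) equals $\omega_-$ in this state.

The other $T_{1g}$ state is obtained by reversing the sign of $\Phi$ on pairs at distance two, which multiplies $\Phi_{uv}$ by $\sqrt5\,\mathbf r_u\cdot\mathbf r_v$. The new matrix is even in each argument and has zero row sums, so it lies in $\Lambda^2H_g$. It gives the same $\psi_i$, which involve only adjacent pairs. Its norm is larger by the ratio of the eigenvalues of $5-\mathcal A$, namely $6/(5-\sqrt5)=1/p_-$.

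The interaction therefore has rank one in this sector, and the $T_{1g}$ block is the matrix $M_-$ of Eq. (3). The projector on $T_{2u}$ is obtained from that on $T_{1u}$ by $\sqrt5\to-\sqrt5$. The same substitution shows that the $T_{2g}$ block is $M_+$.

It remains to compare the levels, using the lower signs for $\gamma>0$ and the upper signs for $\gamma<0$. Put $s_\pm=|3\pm\sqrt5-\lambda_\pm|$ and $h_\pm=|4-\lambda_\pm|$. The lower right entry of $M_\pm-\gamma\lambda_\pm$ is positive, and its determinant is $|\gamma|\,[\omega_\pm(h_\pm-s_\pm p_\pm^2)-|\gamma|s_\pm h_\pm]$. The singlet is thus strictly lower exactly when

$$\frac{\omega_\pm}{|\gamma|}>\rho_\pm\equiv\frac{s_\pm h_\pm}{h_\pm-s_\pm p_\pm^2},\qquad\rho_-=1.0754\ldots,\quad\rho_+=1.956\ldots\tag{14}$$

For $c>8$ we have $|\gamma|<1/8$, while $\omega_+$ exceeds its value $0.2726\ldots$ at $c=8$. The ratio is then above 2, so the singlet is always the ground state.

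For $4<c<8$, $\gamma$ decreases to zero and $\omega_-$ increases from zero. Hence

$$\omega_-=\rho_-\gamma\tag{15}$$

has exactly one root, which is simple. The ratio $\omega_-/\gamma$ is $1.074$ at $c=6.44$ and $1.087$ at $c=6.45$, so $5.04<U_c<5.06$. By analyticity and the implicit function theorem, the exact triplet and singlet levels cross at $U_c+O(t)$.

Subtracting twice the lowest one-carrier energy (8) gives (4). The first branch of $F$ is positive because $M_--(3-\sqrt5)\gamma$ has positive trace and determinant $(1+\sqrt5)\gamma\omega_->0$. The other two branches are $s_-\gamma$ and $s_+|\gamma|$, with $s_-\approx0.977$ and $s_+\approx0.431$. This completes the proof.

At the two ends of the range of $U$, the restriction to small $t$ can be removed. For weak coupling we assume only that the free spectrum has a closed shell of 30 orbitals followed by an isolated $T_{1u}$ triplet, as it does at $t=1$ [5] and $t=1/1.2$ [6]. The second-order coefficient was evaluated numerically in Ref. [3], and the following argument proves its sign.

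Let $\boldsymbol\varphi(x)$ collect the three real orbitals of the triplet, and let $\mathcal P$ project on the closed shell. All atoms are equivalent, so $\mathcal P_{xx}=1/2$ and $|\boldsymbol\varphi(x)|^2=1/20$. Write the interaction as $U\sum_x(n_{x\uparrow}-\frac12)(n_{x\downarrow}-\frac12)$. At first order it shifts a pair by $U\sum_x\psi(x,x)^2$. This vanishes for $^3T_{1g}$. It is positive for $^1A_g$ and $^1H_g$, since both the trace and the traceless part of $\boldsymbol\varphi\boldsymbol\varphi^T$ are nonzero. The ground state is therefore the triplet.

Take the added spins up. Every second-order intermediate state then contains a spin-down particle-hole pair $j$, of energy $\Delta_j>0$. Its transition density $\varrho_j(x)$ sums to zero and acts as a potential on the up spins. Transitions of an up spin between different levels contribute linearly in $n$.

Within the triplet, $\varrho_j$ acts as the traceless matrix $R_j=\sum_x\varrho_j(x)\boldsymbol\varphi(x)\boldsymbol\varphi(x)^T$. Averaged over the multiplet, the square of this operator is $0$ for $n=0$ and $\frac13{\rm Tr}R_j^2$ for both $n=1$ and $n=2$. Hence

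$$E_{pair}=\frac{U^2}3\sum_j\frac{{\rm Tr}R_j^2}{\Delta_j}+O(U^3).\tag{16}$$

Suppose that all $R_j$ vanished. Each product $\varphi_a\varphi_b$ would commute with $\mathcal P$, forcing $\boldsymbol\varphi(x)=\pm\boldsymbol\varphi(y)$ whenever $\mathcal P_{xy}\neq0$. Now $\mathcal P_{xy}\ne0$ on the pentagon bonds. Otherwise the energy of the sea per spin would be at least $-30$, a value already reached by filling the bonding orbitals, which is not an eigenstate. The fivefold rotations would then force $\boldsymbol\varphi(uv)\propto\mathbf r_u$. This contradicts the eigenvalue equation at $uv$, because $\mathbf r_v$ is not parallel to $\mathbf r_u$. So $E_{pair}>0$ for all sufficiently small $U>0$.

For strong coupling we make the inequality of Ref. [10] strict, which is needed to reach finite $U$ [11]. As $U\to\infty$, $E^{(n)}-nU$ tends to the lowest hopping energy among states with $n$ doubly occupied atoms and no empty ones. Each hop acts isometrically on the remaining spins. Replacing the spin wave function at each position by its norm therefore bounds the energy from below by that of $n$ hard-core bosons.

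For $n=1$ this bound is $-(2t+1)$, and the fully polarized state attains it. For $n=2$ the boson wave function vanishes on the diagonal, so its squared overlap with the constant function is at most $59/60$. If $\delta>0$ is the gap between the two lowest one-particle levels, it follows for every $t>0$ that

$$\lim_{U\to\infty}E_{pair}\ge\delta/60 .\tag{17}$$

These results separate the two conclusions of Ref. [5]. The absence of binding holds in every regime we control. The triplet ground state does not survive at strong bond alternation. There the singlet keeps the carriers off adjacent dimers at a cost proportional to the width $|\gamma|$ of the band, and correlations reduce that width as $U$ approaches $4\sqrt3$. The triplet meanwhile feels the growing repulsion (12).

The crossing lies in a regime poorly described by a few particle-hole excitations. At $t=0$ and $U=U_c$ the neutral molecule has on average $60W\approx11$ holes in its Fermi sea. States with at most two holes carry the weight $Z^{30}+30WZ^{29}<0.02$.

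Two cases are not settled here. At $U=4\sqrt3$ the term of order $t^2$ vanishes and higher orders decide. More importantly, we have not estimated how small $t$ must be in (4), so we prove nothing at intermediate $U$ for $t\approx t'$. Table II compares the leading term, extrapolated without justification to $t'=1.2t$, with the Monte Carlo data of Ref. [6]. The sign and the scale agree, although the formula lies above the data at the larger couplings. The same extrapolation would place the change of spin near $U\approx6t$, just beyond the ranges examined in Refs. [5,6].

---

[1] A. F. Hebard *et al.*, Nature **350**, 600 (1991).

[2] O. Gunnarsson, Rev. Mod. Phys. **69**, 575 (1997).

[3] S. Chakravarty, M. P. Gelfand and S. Kivelson, Science **254**, 970 (1991).

[4] S. R. White, S. Chakravarty, M. P. Gelfand and S. A. Kivelson, Phys. Rev. B **45**, 5062 (1992).

[5] J. González and J. V. Alvarez, arXiv:cond-mat/9506120.

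[6] F. Lin, J. Šmakov, E. S. Sørensen, C. Kallin and A. J. Berlinsky, Phys. Rev. B **71**, 165436 (2005).

[7] H.-C. Jiang and S. Kivelson, Phys. Rev. B **93**, 165406 (2016).

[8] R. Rausch and C. Karrasch, SciPost Phys. Core **9**, 003 (2026).

[9] F. Hildenbrand, T. C. Luu and U.-G. Meißner, arXiv:2612.28553.

[10] S. Chakravarty, L. Chayes and S. A. Kivelson, Lett. Math. Phys. **23**, 265 (1991).

[11] E. H. Lieb, arXiv:cond-mat/9311033.

[12] W.-F. Tsai and S. A. Kivelson, Phys. Rev. B **73**, 214510 (2006).

[13] A. Mielke, J. Phys. A **24**, L73 (1991); **25**, 4335 (1992).

[14] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Chap. II; S. Bravyi, D. P. DiVincenzo and D. Loss, Ann. Phys. **326**, 2793 (2011).

---

**Table I.** Transitions of an isolated dimer. The weight is the squared matrix element of the operator, and $\epsilon$ is the excitation energy of the final state.

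| Initial state | Operator | Final state | Weight | $\epsilon$ |
|---|---|---|---|---|
| $g$ | $b_\sigma$ | one electron, bonding | $Z$ | $c-2$ |
| $g$ | $d_\sigma$ | one electron, antibonding | $W$ | $c$ |
| $g$ | $d^+_\sigma$ | $e_\sigma$ | $Z$ | $0$ |
| $g$ | $b^+_\sigma$ | three electrons, excited | $W$ | $2$ |
| $e_\uparrow$ | $d_\uparrow$ | $g$ | $Z$ | $0$ |
| $e_\uparrow$ | $d_\uparrow$ | upper even singlet | $W$ | $c$ |
| $e_\uparrow$ | $b_\uparrow$ | triplet | $1/2$ | $J$ |
| $e_\uparrow$ | $b_\uparrow$ | odd singlet | $1/2$ | $K$ |
| $e_\uparrow$ | $b_\downarrow$ | triplet | $1$ | $J$ |
| $e_\uparrow$ | $d^+_\downarrow$ | four electrons | $1$ | $2-J$ |

**Table II.** $E_{pair}/t$ at $t'=1.2t$. The middle column evaluates the leading term of (4), $(t/t')F(U/t')$, outside its proven range.

| $U/t$ | Leading term of (4) | Monte Carlo, Ref. [6] |
|---|---|---|
| 2 | 0.014 | 0.014(5) |
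| 3 | 0.026 | 0.019(6) |
| 4 | 0.039 | 0.028(9) |
| 4.5 | 0.044 | 0.02(1) |
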